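\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathbb G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\bar{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\bar{\mathcal O}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}

\begin{center}
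{\large\bf Super Block and superconformal symmetries\\ of the extended fermionic $(2N,2M)$-Toda hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}\noindent
In this paper, ordered products of the two Orlov-Schulman operators are used to construct bosonic and fermionic additional symmetries of the extended fermionic $(2N,2M)$-Toda hierarchy. The products are well defined under a boundary condition which leaves the initial Lax operator arbitrary on any right half-line. On the real line the flows form a super $W_{1+\infty}$ algebra which quantizes the Block algebra. For fields smooth between the lattice points, they represent faithfully all $(2dM|2dM)$ matrix differential operators in two variables, where $d=\gcd(N,M)$. This superalgebra contains a super Block algebra and the $N{=}2$ and $N{=}4$ superconformal algebras. We also show that the Block flows proposed earlier can diverge, and we give Block algebras which act on every solution.

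\tableofcontents

\section{Introduction}

Besides its commuting flows, an integrable hierarchy usually has symmetries which depend explicitly on the space and time variables. Orlov and Schulman \cite{OS} gave them a Lax form. For the two dimensional Toda hierarchy \cite{UT} they make up two copies of $w_\infty$ \cite{ASvM}. Much less is known to survive when the Lax operator $\cL$ is reduced to a finite difference operator. The extended Toda hierarchy \cite{CDZ} and its bigraded version \cite{C} carry half of the Virasoro algebra, by Dubrovin and Zhang \cite{DZ} and by Bakalov and Wheeless \cite{BW}. A similar result for the bigraded modified Toda hierarchy is due to Yang \cite{Y}. A larger algebra was proposed by Li, He and Su \cite{LHS}. The difference of the two Orlov-Schulman operators $\cM,\bM$ commutes with $\cL$, and the flows $Z_{m,l}$ attached to $(\cM-\bM)^m\cL^l$ formally obey the Block relation
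\begin{equation}\label{block}
[Z_{m,l},Z_{n,k}]=(km-nl)Z_{m+n-1,k+l-1},\qquad m,n,l,k\ge0 .
\end{equation}

On the supersymmetric side, Stanciu \cite{S} studied the additional symmetries of super KP hierarchies. The supersymmetric Toda hierarchy goes back to Ikeda \cite{Ik}. Lechtenfeld and Sorin \cite{LS} found further fermionic flows of it, which belong to a loop superalgebra, and Gribanov, Kadyshevsky and Sorin \cite{GKS} introduced the fermionic $(K,M)$-Toda hierarchies. Li \cite{Li} added logarithmic flows to the even one dimensional reduction and derived \eqref{block} for the resulting extended fermionic $(2N,2M)$-Toda hierarchy. His paper is the closest one to the present work.

Two problems remain after \cite{Li}. The algebra \eqref{block} has no odd part, although the hierarchy has fermionic fields. Moreover $\cM-\bM$ is infinite in both directions, so its powers need not exist. We shall see that its square already diverges for a constant Lax operator. We treat both problems, on the line $\R$ as in \cite{Li} and on the cut line $\R\setminus\ep\Z$. The main idea is to place every $\cM$ to the left of every $\bM$. Such products exist on a class of solutions which we call regular, and any initial Lax operator on a half-line $x\ge b$ extends to a regular solution. The results are the following.
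\begin{enumerate}
\item On the line, a full super $W_{1+\infty}$ algebra, with its negative and fractional modes, acts faithfully on regular solutions. The relation \eqref{block} is the leading term of its bracket (Theorem \ref{superW}).
\item On the cut line, the Lie superalgebra of $(2dM|2dM)$ matrix differential operators in two variables acts faithfully on regular solutions. It contains a super Block algebra extending \eqref{block}, and the $N{=}2$ and $N{=}4$ superconformal algebras with all their modes (Theorem \ref{main}).
\item Without any boundary condition, the algebra \eqref{block} acts on the cut line, and another algebra of Block type acts on the line (Theorem \ref{all}).
\end{enumerate}
The flows of \cite{Li} with $m\le1$ are among ours. Those with $m\ge2$ are replaced by different ones. The flows in the second result need not preserve smoothness at the lattice points.

Several ideas come from earlier work. Our ordering is suggested by the semi-infinite Toda chain, whose solutions are given by measures on which differential operators act; compare the $w_{1+\infty}$ constraints of Itoyama and Matsuo \cite{IM}. The second variable is suggested by Takasaki's comparison \cite{T} of the logarithmic flows with a $(2+1)$ dimensional hierarchy, of the kind related to toroidal Lie algebras \cite{B}. Our matrix units generalize the use of the parity of the lattice site in \cite{LS}.

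The plan of the paper is the following. Sections 2 and 3 fix the operator spaces and the hierarchy. Regular solutions are constructed in Section 4. In Section 5 we define the additional flows and compute their brackets, and in Section 6 we prove their independence. The superalgebras are identified in Section 7. Section 8 deals with arbitrary solutions.

\section{Supersymmetric shift operators}

Fix $\ep>0$ and integers $N,M\ge1$, and put $d=\gcd(N,M)$. The variable $x$ runs over a set $\Omega$, which is either the \emph{line} $\R$ or the \emph{cut line} $\R\setminus\ep\Z$. Our equations involve only shifts by $\ep$ and derivatives, so they make sense on both sets.

Let $\Gr$ be a finite dimensional supercommutative algebra which is the sum of $\C$ and a nilpotent ideal, for instance a Grassmann algebra. All such $\Gr$ are allowed, so we may always adjoin nilpotent constants. Consider the series
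$$F=\sum_{k\in\Z}f_k(x)\La^k,\qquad f_k\in C^\infty(\Omega)\otimes\Gr .$$
The parity of $f\La^k$ is $|f|+k$ modulo $2$. The parts of $F$ with $k\ge0$ and $k<0$ are $F_+$ and $F_-$. The sequence $(f_k(x))_k$ is called the \emph{row} of $F$ at $x$.

In \cite{GKS,Li} series are multiplied by the rule $\La f(x)=f(x+\ep)\La$, and signs are carried by the involution $*$ which changes the sign of the odd coefficients. We move $*$ into the product, replacing $FF'$ by $F^{*(|F'|)}F'$. Thus our product is
\begin{equation}\label{prod}
(f\La^k)(g\La^l)=(-1)^{|f|(|g|+l)}f(x)g(x+k\ep)\La^{k+l}.
\end{equation}
It is associative, since $*$ is a parity preserving automorphism of order two. It is the usual product when the right factor is even, so the hierarchy is not affected. Constants from $\Gr$ now supercommute with all series. The ordinary supercommutator $[F,F'\}$ for \eqref{prod} is the generalized bracket of \cite{GKS}, evaluated on $F^{*(|F'|)}$ and $F'$.

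We need four spaces of series:
\begin{itemize}
\item $\cO$, where $f_k=0$ for $k\gg0$, and $\bO$, where $f_k=0$ for $k\ll0$;
\item $\cB$, where on each bounded subset of $\Omega$ one has $f_k=0$ for $k\ll0$;
\item $\cF=\cO\cap\cB$.
\end{itemize}
The spaces $\cO$ and $\bO$ are algebras. Elements of $\cO\cap\bO$ are called \emph{finite}, and arbitrary series form a bimodule over the finite ones.

\begin{lemma}\label{bimod}
The space $\cF$ is a subalgebra of $\cO$, and $\cB$ is an $(\cF,\bO)$-bimodule containing $\cF$ and $\bO$. If $Y\in\cB$, then $Y_-\in\cF$ and $Y_+\in\bO$.
\end{lemma}
\begin{proof}
Take $F\in\cF$, $Y\in\cB$, $\bar F\in\bO$. The coefficient of $\La^n$ in $FY\bar F$ is a sum of terms $\pm f_i(x)y_j(x+i\ep)\bar f_k(x+(i+j)\ep)$ with $i+j+k=n$. For bounded $x$ only finitely many $i$ occur. Then $x+i\ep$ is bounded, so $j$ is bounded below, and so is $k$. Hence the sum is finite, and it is empty for $n\ll0$. This gives existence and associativity of the products. The remaining claims follow from the definitions.
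\end{proof}

Finally we adjoin $\pa=\pa_x$, as an independent even symbol commuting with $\La$, and even times $t_j,y_j$, $j\ge0$. Operators are formal power series in the times. An operator lies in one of the above spaces, or is finite, if the coefficient of each monomial in the times is a polynomial in $\pa$ with coefficients of that kind. Lemma \ref{bimod} remains true.

\section{Extended fermionic $(2N,2M)$-Toda hierarchy}

The dressing operators are even series
$$W=1+\sum_{k>0}w_k\La^{-k},\qquad \bar W=\sum_{k\ge0}\bar w_k\La^k,$$
with $\bar w_0$ invertible, which satisfy the reduction condition
\begin{equation}\label{red}
\cL:=W\La^{2N}W^{-1}=\bar W\La^{-2M}\bar W^{-1}.
\end{equation}
Then $\cL=\La^{2N}+\sum_{k=-2M}^{2N-1}u_k\La^k$ is even and $u_{-2M}$ is invertible. Any operator of this form is called a Lax operator. Put
$$\ell=W\ep\pa W^{-1},\qquad \bar\ell=\bar W\ep\pa\bar W^{-1},\qquad \log\cL=\tfrac12(\ell-\bar\ell).$$

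\begin{definition}[\cite{Li}]
The extended fermionic $(2N,2M)$-Toda hierarchy consists of \eqref{red} and the Sato equations
\begin{equation}\label{sato}
\ep D_\tau W=-(H_\tau)_-W,\qquad \ep D_\tau\bar W=(H_\tau)_+\bar W,
\end{equation}
where $\tau$ runs over the times, $D_\tau=\pa/\pa\tau$, and
$$H_{t_j}=\frac{\cL^{j+1}}{(j+1)!},\qquad H_{y_j}=\frac{2\cL^j}{j!}(\log\cL-c_j),\qquad c_j=\sum_{i=1}^j\frac1i .$$
\end{definition}

We rewrite these equations as in \cite{T}. One has $H_\tau=Wh_\tau W^{-1}-\bar W\bar h_\tau\bar W^{-1}$ with
\begin{align*}
h_{t_j}&=\frac{\La^{2N(j+1)}}{(j+1)!},& \bar h_{t_j}&=0,\\
h_{y_j}&=\frac{\La^{2Nj}}{j!}(\ep\pa-c_j),& \bar h_{y_j}&=\frac{\La^{-2Mj}}{j!}(\ep\pa+c_j).
\end{align*}
The series $(D_\tau W)W^{-1}$ has only negative powers of $\La$, and $(D_\tau\bar W)\bar W^{-1}$ has none. So \eqref{sato} is equivalent to
\begin{equation}\label{A}
A_\tau:=(\ep D_\tau W+Wh_\tau)W^{-1}=(\ep D_\tau\bar W+\bar W\bar h_\tau)\bar W^{-1}.
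\end{equation}
The operator $A_\tau$ lies in both $\cO$ and $\bO$, hence it is finite.

A series $X$ will be called a \emph{generator} of a given solution if it is free of $\pa$ and
\begin{equation}\label{gen}
[\cL,X]=0,\qquad \ep D_\tau X=[A_\tau,X]\quad\text{for all }\tau .
\end{equation}

\begin{lemma}\label{deform}
Let $X$ be an even generator and let $\kappa$ be an even constant with $\kappa^2=0$. Then $W'=(1-\kappa X_-)W$ and $\bar W'=(1+\kappa X_+)\bar W$ again solve the hierarchy.
\end{lemma}
\begin{proof}
The two sides of \eqref{red} become $\cL-\kappa[X_-,\cL]$ and $\cL+\kappa[X_+,\cL]$. The two sides of \eqref{A} become
$$A_\tau-\kappa\bigl(\ep D_\tau X_--[A_\tau,X_-]\bigr),\qquad A_\tau+\kappa\bigl(\ep D_\tau X_+-[A_\tau,X_+]\bigr).$$
In both cases they agree by \eqref{gen}.
\end{proof}

\begin{proposition}\label{cauchy}
Every time independent pair $(W_0,\bar W_0)$ satisfying \eqref{red} is the initial value of a solution.
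\end{proposition}
\begin{proof}
Regard the $w_k,\bar w_k$ as indeterminates. Let $\mathcal R$ be the supercommutative algebra generated by them, by $\bar w_0^{-1}$, and by all their shifts and $x$-derivatives, subject to \eqref{red} and its shifts and derivatives. The coefficients of $H_\tau$ lie in $\mathcal R$, and $[H_\tau,\cL]=0$. Hence \eqref{sato} respects \eqref{red} and defines derivations $D_\tau$ of $\mathcal R$ commuting with the shift and with $\pa_x$.

The $h_\tau$ commute with each other, as do the $\bar h_\tau$. So \eqref{A} gives $\ep D_\tau H_\sigma=[A_\tau,H_\sigma]$ for any times $\tau,\sigma$. The proof of Lemma \ref{deform} is valid over $\mathcal R$. For $X=H_\sigma$ it shows that the homomorphism $1+\kappa\ep D_\sigma$ commutes with $D_\tau$, that is, $[D_\tau,D_\sigma]=0$. Now apply $\exp(\sum\tau D_\tau)$ to $w_k,\bar w_k$ and evaluate on the initial data.
\end{proof}

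\section{Orlov-Schulman operators and regular solutions}

We first choose the undressed operators. On the line put
$$\nu=\frac{x}{2N\ep},\qquad \bar\nu=\frac{x}{2M\ep}.$$
On the cut line the function $s=\lfloor x/\ep\rfloor$ is locally constant, and we put
$$\xi=\frac x\ep-s,\qquad \nu=\frac dN\Bigl\lfloor\frac{s}{2d}\Bigr\rfloor,\qquad \bar\nu=\Bigl\lfloor\frac{s}{2M}\Bigr\rfloor .$$
In both cases $\nu_x$ and $\bar\nu_x$ are constants, $\nu(x+2d\ep)=\nu(x)+d/N$, and $\bar\nu(x+2M\ep)=\bar\nu(x)+1$. Therefore
$$\Gamma=\nu\La^{-2N},\quad \bar\Gamma=-\bar\nu\La^{2M}\qquad\text{satisfy}\qquad[\La^{2N},\Gamma]=[\La^{-2M},\bar\Gamma]=1 .$$

The cut line also carries matrix units. For $p\ge1$ and $0\le i,j<2p$, let $\chi_i$ be the indicator function of $s\equiv i\pmod{2p}$ and put $e_{ij}=\chi_i\La^{j-i}$. Then $e_{ij}e_{kl}=\delta_{jk}e_{il}$, and $e_{ij}$ has parity $i+j$. These operators span an algebra $\fm_p\cong\Mat(p|p)$, which commutes with $\La^{2p}$, $\lfloor s/2p\rfloor$, $\xi$ and $\pa$. Thus $\fm_d$ commutes with $\Gamma$, and $\fm_M$ commutes with $\bar\Gamma$. Since $d$ divides $M$, we have $\fm_d\subset\fm_M$.

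For a solution of the hierarchy put
$$\Psi=W\exp\Bigl(\ep^{-1}\sum\tau h_\tau\Bigr),\qquad \bar\Psi=\bar W\exp\Bigl(\ep^{-1}\sum\tau\bar h_\tau\Bigr).$$
For a finite time independent operator $a$, write $a^\Psi=\Psi a\Psi^{-1}\in\cO$ and $a^{\bar\Psi}=\bar\Psi a\bar\Psi^{-1}\in\bO$. By \eqref{A},
\begin{equation}\label{evol}
\ep D_\tau a^\Psi=[A_\tau,a^\Psi],\qquad \ep D_\tau a^{\bar\Psi}=[A_\tau,a^{\bar\Psi}].
\end{equation}
Note that $\ell=(\ep\pa)^\Psi$ and $\bar\ell=(\ep\pa)^{\bar\Psi}$. The Orlov-Schulman operators are
$$\cM=\Gamma^\Psi,\qquad \bM=\bar\Gamma^{\bar\Psi}.$$
On the line they are those of \cite{Li}, with the coefficients of the times fixed by the conjugation.

\begin{proposition}\label{OSprop}
\begin{itemize}
\item[(a)] $[\cL,\cM]=[\cL,\bM]=1$ and $[\cL,\ell]=[\cL,\bar\ell]=0$.
\item[(b)] Let $\varphi=\sum_{j\ge1}y_j\cL^{j-1}/(j-1)!$. Then $\cM-\varphi\pa$, $\bM-\varphi\pa$, $\ell-\ep\pa$ and $\bar\ell-\ep\pa$ are free of $\pa$.
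\item[(c)] If $a$ is free of $\pa$ and commutes with $\La^{2N}$, then $a^\Psi$ is free of $\pa$ and commutes with $\cL$. The same holds with $\La^{2M}$ and $a^{\bar\Psi}$.
\item[(d)] If $f(x)$ is an $\ep$-periodic complex function, then $f^\Psi=f^{\bar\Psi}$, and this operator is finite. In particular $\xi^\Psi=\xi^{\bar\Psi}=\xi+\ep^{-1}\sum_jy_j\cL^j/j!$.
\end{itemize}
\end{proposition}
\begin{proof}
Part (a) follows by dressing. For (b), we have $[h_{t_j},\Gamma]=\La^{2Nj}/j!$ and
$$[h_{y_j},\Gamma]=\frac{\La^{2N(j-1)}}{j!}\bigl(j(\ep\pa-c_j)+\ep\nu_x\bigr).$$
These commute with all $h_\tau$. Hence $\cM=W(\Gamma+\ep^{-1}\sum\tau[h_\tau,\Gamma])W^{-1}$, and the coefficient of $\pa$ is $\varphi$. The computation for $\bM$ is the same, with $\La^{-2M},-\bar\nu,-c_j$ in place of $\La^{2N},\nu,c_j$. The claim for $\ell,\bar\ell$ is clear.

In (c) we have $[h_{t_j},a]=0$ and $[h_{y_j},a]=\ep\La^{2Nj}a_x/j!$, which again satisfies the assumptions on $a$. So conjugation by the exponential produces no $\pa$, and likewise on the barred side. For $a=f$ all derivatives of $f$ commute with $W$ and $\bar W$. Both dressings then give the Taylor expansion of $f(x+\sum_j y_j\cL^j/j!)$ in the times, which proves (d).
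\end{proof}

\begin{example}
On the line take $N=M=1$, all times zero, and $\cL=\La^2+\La^{-2}$. Let $z=\lambda-\lambda^{-1}-\cdots$ solve $z+z^{-1}=\lambda$. Define $W$ and $\bar W$, as series in $\La^{-2}$ and $\La^2$, by $W\lambda^\nu=z^\nu$ and $\bar W\lambda^{-\nu}=z^{-\nu}$. They satisfy \eqref{red}. The operators $\cM$ and $\bM$ act as $d/d\lambda$ on $z^\nu$ and $z^{-\nu}$ respectively. Since $z^{-1}dz/d\lambda=\sum_{k\ge0}z^{-2k-1}$, we get
$$\cM=\nu\sum_{k\ge0}\La^{-4k-2},\qquad \bM=-\nu\sum_{k\ge0}\La^{4k+2}.$$
The coefficient of $\La^0$ in $(\cM-\bM)^2$ is the divergent series $\sum_{k\in\Z}\nu(\nu+2k+1)$. The product $\cM\bM$ diverges too, so a condition on the solution is needed even after ordering.
\end{example}

Let $\cA$ be the complex unital algebra generated by $\Gamma$ on the line, and by $\Gamma$, $\pa$ and $\fm_d$ on the cut line.

\begin{definition}
A solution is regular if $a^\Psi\in\cF$ for all $a\in\cA$.
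\end{definition}

Regularity can be ensured by a boundary condition on the initial data. Put $\rho=M/N$, and for $x<0$ define
$$U=u(\nu)\La^{-2M},\qquad u(\nu)^{-1}=\int_0^1t^{-\nu-1}(1-t)^{\rho-1}\,dt .$$

\begin{proposition}\label{exist}
Let $\cL_0$ be a time independent Lax operator which equals $\La^{2N}+U$ for $x\ll0$. Then $\cL_0$ has dressing operators $W_0,\bar W_0$. One can choose $W_0$ so that, for every choice of $\bar W_0$, the solution with initial value $(W_0,\bar W_0)$ is regular.
\end{proposition}
\begin{proof}
The recurrence for the beta function reads $\nu u(\nu-1)=(\nu-\rho)u(\nu)$, that is, $\Gamma U=U\Gamma$. Put $V=\Gamma U/(1+\rho)$. From $\La^{2N}\Gamma U=(\nu+1)U$ and $U\Gamma\La^{2N}=(\nu-\rho)U$ we get $[\La^{2N},V]=U$. Hence, for $x\ll0$,
$$e^{-V}\La^{2N}e^V=\La^{2N}+U,$$
and $V$ commutes with $\cA$. Set $W_0=e^{-V}$ for $x\ll0$. The equation $\cL_0W_0=W_0\La^{2N}$ expresses the row of $W_0$ at $x+2N\ep$ through the rows at $x+k\ep$, $-2M\le k<2N$. In steps of length $\ep$ it continues $W_0$ to a smooth even series $1+O(\La^{-1})$ on all of $\Omega$.

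Let $a$ be $\Gamma$, $\pa$ or an element of $\fm_d$, as appropriate, and put $F=W_0aW_0^{-1}$. Then $F=a$ for $x\ll0$, and $[\cL_0,F]$ is $1$ or $0$. This equation gives the rows of $F$ by a recursion of the same kind, in which each step lowers the lowest power of $\La$ by a bounded amount. So $F\in\cF$. Since $A_\tau$ is finite, \eqref{evol} and induction on the degree in the times give $a^\Psi\in\cF$, whatever $\bar W_0$ is.

It remains to find $\bar W_0$. The equation $\cL_0\bar W_0=\bar W_0\La^{-2M}$ is a sequence of equations $f(x)-f(x-2M\ep)=g(x)$ with known $g$, for $f=\log\bar w_0$ and then for $f=\bar w_k/\bar w_0$. To solve one of them, split $g$ into two smooth functions supported in a right and a left half-line, and sum the shifts of each in the direction in which the sum is locally finite.
\end{proof}

Any Lax operator can be changed in the region $x<b$ so that it meets this boundary condition. One interpolates $\log u_{-2M}$ and the other coefficients. Thus regularity puts no restriction on the initial bosonic and fermionic fields in $x\ge b$.

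\section{Additional symmetries}

Let $\bar\cA$ be the algebra of finite time independent operators with complex coefficients. Let $\mathcal E=\cA^{\rm op}\otimes\bar\cA$ be the superalgebra with product
$$(a\otimes\bar a)(b\otimes\bar b)=(-1)^{|b|(|a|+|\bar a|)}\,ba\otimes\bar a\bar b .$$
For a regular solution, Lemma \ref{bimod} shows that
\begin{equation}\label{act}
Y\cdot(a\otimes\bar a)=(-1)^{|a||Y|}\,a^\Psi\,Y\,\bar a^{\bar\Psi}
\end{equation}
is a right action of $\mathcal E$ on $\cB$. It extends to $\Gr\otimes\mathcal E$, with constants acting by right multiplication.

Now we introduce a superalgebra $\cD$ of differential operators and a homomorphism $\cD\to\mathcal E$. On the line let
\begin{equation}\label{D1}
\cD=\C[\lambda^{\pm1/2M}][\pa_\lambda],
\end{equation}
where $\pa_\lambda$ is even and $\lambda^l$, $l\in\frac1{2M}\Z$, has parity $2Ml$. The homomorphism is
\begin{equation}\label{hom1}
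\lambda^l\mapsto1\otimes\La^{-2Ml},\qquad \pa_\lambda\mapsto\Gamma\otimes1-1\otimes\bar\Gamma .
\end{equation}
It respects $[\pa_\lambda,\lambda^l]=l\lambda^{l-1}$ because $[-\bar\Gamma,\La^{-2Ml}]=l\La^{-2M(l-1)}$. On the cut line let
\begin{equation}\label{D2}
\cD=\Mat(2dM|2dM)\otimes\C[\lambda^{\pm1},\xi][\pa_\lambda,\pa_\xi],
\end{equation}
with $\lambda,\xi$ even. We identify the matrix factor with $\fm_d^{\rm op}\otimes\fm_M$, use \eqref{hom1} for integer $l$, and add
\begin{equation}\label{hom2}
\xi\mapsto1\otimes\xi,\qquad \pa_\xi\mapsto1\otimes\ep\pa-\ep\pa\otimes1 .
\end{equation}
Here $[\ep\pa,\xi]=1$. The images in \eqref{hom2} commute with those in \eqref{hom1}, since $\xi$ is $\ep$-periodic and $\nu,\bar\nu$ are locally constant. All of them commute with the matrix factor. So we have a homomorphism in this case also, and in both cases $\cD$ acts on $\cB$.

\begin{definition}
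For $P\in\Gr\otimes\cD$ put $X_P=1\cdot P$. The additional flow $\delta_P$ on regular solutions is
\begin{equation}\label{flow}
\delta_PW=-(X_P)_-W,\qquad \delta_P\bar W=(X_P)_+\bar W .
\end{equation}
\end{definition}

For an odd constant $\eta$ one has $X_{\eta P}=\eta X_P$. As usual, an odd flow $\delta_P$ is understood through the even flow $\delta_{\eta P}=\eta\delta_P$.

\begin{proposition}\label{recursion}
The generators lying in $\cB$ form a right $\cD$-module. In particular every $X_P$ is a generator.
\end{proposition}
\begin{proof}
By \eqref{evol} and the Leibniz rule, the action \eqref{act} preserves the second equation in \eqref{gen}. Let $X\in\cB$ be a generator. We check that its images are free of $\pa$ and commute with $\cL$. For $\lambda^l$, $\xi$ and the matrices this is Proposition \ref{OSprop}(c). Next,
$$X\cdot\pa_\lambda=\cM X-X\bM,\qquad X\cdot\pa_\xi=X\bar\ell-\ell X .$$
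By Proposition \ref{OSprop}(a), their commutators with $\cL$ are $X-X=0$ and $0$. By Proposition \ref{OSprop}(b), their coefficients of $\pa$ are $\varphi X-X\varphi=0$ and $\ep X-\ep X=0$. Finally, $1$ is a generator.
\end{proof}

\begin{theorem}\label{sym}
The additional flows preserve the reduction condition and regularity, and they commute with all $D_{t_j}$ and $D_{y_j}$. That is, for even $P$ and $\kappa^2=0$, the pair $(W+\kappa\delta_PW,\bar W+\kappa\delta_P\bar W)$ is again a regular solution.
\end{theorem}
\begin{proof}
It is a solution by Proposition \ref{recursion} and Lemma \ref{deform}. With $X=X_P$, we obtain from \eqref{flow}
\begin{equation}\label{var}
\delta_Pa^\Psi=-[X_-,a^\Psi],\qquad \delta_P\bar a^{\bar\Psi}=[X_+,\bar a^{\bar\Psi}].
\end{equation}
Since $X_-\in\cF$, the first variation lies in $\cF$ for $a\in\cA$.
\end{proof}

Hence $\delta_P$ can be applied to any expression defined on regular solutions, by taking the coefficient of $\kappa$. In particular the flows can be composed.

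\begin{theorem}\label{bracket}
For all homogeneous $P,Q\in\cD$,
$$[\delta_P,\delta_Q\}=\delta_{[P,Q\}}$$
on $W$, $\bar W$ and $\cL$.
\end{theorem}
\begin{proof}
After multiplying odd elements by independent odd constants, we may take $P,Q$ even in $\Gr\otimes\cD$. Put $X=X_P$ and $Y=X_Q$. By \eqref{var},
$$\delta_P\bigl(a^\Psi\bar a^{\bar\Psi}\bigr)=-X_-a^\Psi\bar a^{\bar\Psi}+a^\Psi(X_-+X_+)\bar a^{\bar\Psi}-a^\Psi\bar a^{\bar\Psi}X_+ .$$
Every product here is covered by Lemma \ref{bimod}. Summing over the terms of $Q$ and using $X\cdot Q=X_{PQ}$, we find
$$\delta_PY=X_{PQ}-X_-Y-YX_+ .$$
Subtract the same formula with $P$ and $Q$ exchanged. The mixed products $X_-Y_+$ and $Y_-X_+$ cancel, and
\begin{equation}\label{key}
\delta_PY-\delta_QX=X_{[P,Q]}-[X_-,Y_-]+[X_+,Y_+].
\end{equation}
Consequently
\begin{align*}
[\delta_P,\delta_Q]W&=-(\delta_PY-\delta_QX)_-W-[X_-,Y_-]W=-(X_{[P,Q]})_-W,\\
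[\delta_P,\delta_Q]\bar W&=(\delta_PY-\delta_QX)_+\bar W-[X_+,Y_+]\bar W=(X_{[P,Q]})_+\bar W .
\end{align*}
The statement for $\cL$ follows from \eqref{red}.
\end{proof}

\section{Independence of the additional flows}

In this section we show that no flow vanishes, and that the higher flows move the fields and not only the dressing operators. We shall test the flows on the Lax operator
$$\cL_1=\La^{2N}+\nu+\La^{-2M}.$$

\begin{lemma}\label{commutant}
Let $K=K_-$ be a finite operator, free of $\pa$ and of the times, which commutes with $\cL_1$. Then $K$ contains no power $\La^k$ with $k\le-2d$.
\end{lemma}
\begin{proof}
Say that $F$ has weight $w$ if $[F,\nu]=wF$. Every finite operator free of $\pa$ is a finite sum of operators of definite weight. On the cut line one sees this by splitting the coefficients according to $s$ modulo $2d$. Terms with $k<0$ have weights $\le0$, and terms with $k\le-2d$ have negative weights. So it suffices to show that $K$ has weight $0$.

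Let $T$ be conjugation by $\La^{2d}$ and let $S=T^{N/d}$. The map $T$ preserves weights. It also preserves the commutant of $\cL_1$, because $T\cL_1=\cL_1+d/N$.

We claim that a finite $K'$ with $[\cL_1,K']=0$ and $SK'=K'$ has weight $0$. Since $T$ has finite order on such operators, we may assume that $K'$ is an eigenvector of $T$. Then $\La^{-2M}K'=\beta K'\La^{-2M}$ for some $\beta\in\C$, and
$$0=[\cL_1,K']=[\nu,K']+(\beta-1)K'\La^{-2M}.$$
The lowest power of $\La$ gives $\beta=1$, so $[\nu,K']=0$ as claimed.

The component of highest weight of any finite operator commuting with $\cL_1$ commutes with $\La^{2N}$, so it is removed by $S-1$. Hence $(S-1)^rK=0$ for large $r$. If $SK\ne K$, the last nonzero $(S-1)^rK$ is fixed by $S$ and has only negative weights, contrary to the claim. Thus $SK=K$, and the claim applies to $K$.
\end{proof}

\begin{theorem}\label{faithful}
If $P\in\cD$ has positive order as a differential operator, then $\delta_P\cL\ne0$ on some regular solution. If $P\in\cD$ is nonzero, then $\delta_P\neq0$.
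\end{theorem}
\begin{proof}
Let $\fk$ be the space of $P\in\cD$ for which $\delta_P\cL=[\cL,(X_P)_-]$ vanishes on all regular solutions.

\emph{Step 1. If $C$ has order zero and $C\lambda^k\in\fk$ for all integers $k\ge0$, then $C=0$.}

Suppose $C\ne0$, and write its image in $\mathcal E$ as $\sum a_i\otimes\bar a_i$. We choose an even operator $\gamma=1+O(\La)$ commuting with $\La^{2M}$ such that
\begin{equation}\label{gamma}
\sum a_i\gamma\bar a_i\ne0 .
\end{equation}
If $\sum a_i\bar a_i\ne0$, take $\gamma=1$. This always happens on the line, where $a_i=1$. On the cut line, $a_i\in\fm_d$ and $\bar a_i\in\fm_M[\La^{\pm2M},\xi]$. The simple algebra $\fm_d^{\rm op}\otimes\fm_M$ acts unitally, hence faithfully, on $\fm_M$. So there is a matrix unit $e\in\fm_M$ with $\sum(-1)^{|a_i||e|}a_ie\bar a_i\ne0$. If $\sum a_i\bar a_i=0$, take $\gamma=1+\eta\La^{2M}e$, where $\eta=1$ for even $e$ and $\eta$ is a new odd constant for odd $e$.

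Call a series \emph{scalar} if it is a series in $\La^{\pm2d}$ whose coefficients are complex functions of $\nu$. Scalar series commute with the $a_i$. The difference equations at the end of the proof of Proposition \ref{exist} give a scalar $\bar W_1$ with $\cL_1=\bar W_1\La^{-2M}\bar W_1^{-1}$.

Given $b\in\R$, take a scalar Lax operator $\cL_0$ equal to $\cL_1$ for $x\ge b$ and to $\La^{2N}+U$ for $x\ll0$. The operator $W_0$ constructed in Proposition \ref{exist} is then scalar. Put $\bar W_0=\bar W_1\gamma$ for $x\ge b-2M\ep$, and continue it to the left by $\cL_0\bar W_0=\bar W_0\La^{-2M}$, which is possible because $u_{-2M}$ is invertible. We obtain a regular solution.

At zero times $X_C=\sum a_i\bar W_0\bar a_i\bar W_0^{-1}$. The row of $\bar W_0^{-1}$ at $x$ depends only on rows of $\bar W_0$ at points $\ge x$. So, when $x-b$ exceeds a constant independent of $b$, the operator $X_C$ agrees with
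$$Z=\bar W_1\Bigl(\sum a_i\gamma\bar a_i\Bigr)\gamma^{-1}\bar W_1^{-1}\in\bO .$$
Since $X_{C\lambda^k}=X_C\cL^k$ and $b$ is arbitrary, the finite operator $(Z\cL_1^k)_-$ commutes with $\cL_1$ on all of $\Omega$, for every $k$. But $Z\ne0$ by \eqref{gamma}, so the lowest power of $\La$ in $Z\cL_1^k$ tends to $-\infty$ with $k$. This contradicts Lemma \ref{commutant}.

\emph{Step 2. Every element of $\fk$ has order zero.}

Let $Q\in\C[\lambda]$ on the line, or $Q\in\C[\lambda,\xi]$ on the cut line. By Proposition \ref{OSprop}(d), $X_Q$ and $\delta_Q\cL$ depend on the solution only through $\cL$. For $P\in\fk$ both $\delta_P\delta_Q\cL$ and $\delta_Q\delta_P\cL$ therefore vanish, and $[P,Q]\in\fk$ by Theorem \ref{bracket}.

Suppose that $P\in\fk$ has order $m\ge1$. Among its nonzero terms $C\pa_\lambda^p\pa_\xi^{m-p}$ take the one with the largest $p$ (on the line $p=m$). If $p\ge1$, commute $P$ once with $\lambda^{k+1}$, then $p-1$ times with $\lambda$ and $m-p$ times with $\xi$. If $p=0$, commute it once with $\lambda^k\xi$ and $m-1$ times with $\xi$. The result is a nonzero multiple of $C\lambda^k$, and it lies in $\fk$ for all $k\ge0$. This contradicts Step 1.

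Finally, let $\delta_P=0$. Then $X_P=0$, and $P$ has order zero by Step 2. Also $X_{P\lambda^k}=X_P\cL^k=0$ for all $k\ge0$, so $P=0$ by Step 1.
\end{proof}

\section{Super Block algebra and superconformal algebras}

We begin with the line. Put $\bar L=\bar W\La^{-1}\bar W^{-1}$, the odd Lax operator with $\bar L^{2M}=\cL$. For $m\ge0$ and $l\in\frac1{2M}\Z$, let $D_{m,l}$ be the flow of $\pa_\lambda^m\lambda^l$. By \eqref{hom1} its generator is
\begin{equation}\label{ordered}
\sum_{r=0}^m(-1)^r\binom mr\cM^{m-r}\bM^r\,\bar L^{2Ml}.
\end{equation}
For integers $l\ge0$ this is the ordered form of $(\cM-\bM)^m\cL^l$.

\begin{theorem}\label{superW}
On the line, the flows $D_{m,l}$ are linearly independent symmetries of the regular solutions. They have parity $2Ml$ and form the centerless super $W_{1+\infty}$ algebra
\begin{multline}\label{W}
[D_{m,l},D_{n,k}\}=\sum_{r=0}^{\max(m,n)}(-1)^rr!\Bigl[\binom nr\binom lr\\
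-(-1)^{(2Ml)(2Mk)}\binom mr\binom kr\Bigr]D_{m+n-r,\,k+l-r}.
\end{multline}
Those with $m\ge1$ are linearly independent already on $\cL$.
\end{theorem}
\begin{proof}
Combine Theorems \ref{sym}, \ref{bracket} and \ref{faithful} with the Leibniz formula
$$\lambda^l\pa_\lambda^n=\sum_r(-1)^rr!\binom nr\binom lr\pa_\lambda^{n-r}\lambda^{l-r}.$$
\end{proof}

Unless both flows are odd, the term $r=0$ in \eqref{W} vanishes and the term $r=1$ is $(km-nl)D_{m+n-1,k+l-1}$. So the Block algebra \eqref{block} is the associated graded algebra of the subalgebra with integer $l\ge0$. For two odd flows the bracket begins with $2D_{m+n,k+l}$.

On the cut line the relation \eqref{block} is realized exactly, inside a superalgebra. Let $\theta_1,\dots,\theta_p$ be odd variables. By the \emph{super Block algebra} $\mathfrak{po}(2|p)$ we mean the Poisson superalgebra $\C[\xi,\lambda,\theta_1,\dots,\theta_p]$ with the bracket
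$$\{f,g\}=f_\xi g_\lambda-f_\lambda g_\xi+(-1)^{|f|}\sum_i\pa_{\theta_i}f\,\pa_{\theta_i}g .$$
Its elements $Z_{m,l}=\xi^m\lambda^l$ satisfy \eqref{block}. We also write $W(1|p)$ for the Lie superalgebra of derivations of $\C[\lambda^{\pm1},\theta_1,\dots,\theta_p]$. Recall that $W(1|1)$ is the centerless $N{=}2$ superconformal algebra, and that $W(1|2)$ contains the centerless small $N{=}4$ algebra \cite{KL}. In these names $N$ counts supersymmetries.

\begin{theorem}\label{main}
Let $N,M\ge1$ and $d=\gcd(N,M)$. On the cut line, the Lie superalgebra
$$\Mat(2dM|2dM)\otimes\C[\lambda^{\pm1},\xi][\pa_\lambda,\pa_\xi]$$
acts faithfully, by additional symmetries, on the regular solutions of the extended fermionic $(2N,2M)$-Toda hierarchy. It contains
\begin{itemize}
\item[(a)] $\mathfrak{po}(2|p)$ and $W(1|p)$ for all $p\ge1$ with $2^p\le4dM$, hence always $\mathfrak{po}(2|2)$ and the $N{=}2$ and small $N{=}4$ algebras;
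\item[(b)] the big $N{=}4$ algebra $\hat K'(4)$ and, when $M\ge2$, the exceptional superconformal algebra $CK_6$.
\end{itemize}
\end{theorem}
\begin{proof}
The first statement is given by Theorems \ref{sym}, \ref{bracket} and \ref{faithful}.

The operators $\theta_i,\pa_{\theta_i}$ generate $\Mat(2^{p-1}|2^{p-1})$, which is a diagonal block of $\Mat(2dM|2dM)$ if $2^p\le4dM$. So $\cD$ contains all differential operators in $\lambda,\xi,\theta_i$ with coefficients in $\C[\lambda^{\pm1},\xi,\theta_1,\dots,\theta_p]$. In particular it contains $W(1|p)$.

For $\mathfrak{po}(2|p)$ we use the standard prequantization map. If $f$ is homogeneous of total degree $i$ in $\xi,\lambda,\theta$, put
\begin{equation}\label{preq}
P_f=\{f,\,\cdot\,\}+(1-i/2)f .
\end{equation}
If $g$ has degree $j$, then $\{f,g\}$ has degree $i+j-2$, and
$$[P_f,P_g\}=\{\{f,g\},\,\cdot\,\}+(1-j/2)\{f,g\}+(1-i/2)\{f,g\}=P_{\{f,g\}} .$$
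The linear map $f\mapsto P_f$ is injective, since $\{f,\cdot\}$ vanishes only for constant $f$ and $P_1=1$. This proves (a).

Poletaeva \cite{P} realized $\hat K'(4)$ and $CK_6$ as Lie subsuperalgebras of the matrices of size $(2|2)$ and $(4|4)$ over the Weyl algebra $\C[\lambda^{\pm1}][\pa_\lambda]$. For $CK_6$ such a realization was first found by Mart\'inez and Zelmanov, as explained there. Since $2dM\ge2$ always, and $2dM\ge4$ for $M\ge2$, part (b) follows.
\end{proof}

For example, when $M=1$ one may take $\theta=1\otimes e_{01}$ and $\pa_\theta=1\otimes e_{10}$. The odd modes $\lambda^k\theta\pa_\lambda$ and $\lambda^k\pa_\theta$ of the $N{=}2$ algebra, $k\in\Z$, then have the generators
$$\cM\,(e_{01}\La^{-2k})^{\bar\Psi}-(e_{01}\La^{-2k})^{\bar\Psi}\,\bM,\qquad (e_{10}\La^{-2k})^{\bar\Psi}.$$

\section{Block symmetries of arbitrary solutions}

Regularity is not needed for generators of the form $\bar a^{\bar\Psi}-a^\Psi$, which contain no product of two opposite infinite series. For them the usual argument for additional symmetries \cite{ASvM} applies.

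\begin{lemma}\label{linear}
Let $\alpha,\bar\alpha$ be homomorphisms from a Lie superalgebra $\mathfrak g$ to $\bar\cA$. Suppose that $X_P=\bar\alpha(P)^{\bar\Psi}-\alpha(P)^\Psi$ is free of $\pa$ and commutes with $\cL$, for every $P\in\mathfrak g$ and every solution. Then \eqref{flow} defines an action of $\mathfrak g$ by symmetries on all solutions.
\end{lemma}
\begin{proof}
By \eqref{evol} each $X_P$ is a generator, so Lemma \ref{deform} applies. Take even $P,Q\in\Gr\otimes\mathfrak g$. Write $X=X_P=\bar F-F$ with $F=\alpha(P)^\Psi$, and likewise $Y=X_Q=\bar G-G$. The operators $F+X_-=\bar F-X_+$ and $G+Y_-=\bar G-Y_+$ are finite. Computing their commutator in $\cO$ and in $\bO$ gives
\begin{multline*}
[F,G]+[X_-,G]-[Y_-,F]+[X_-,Y_-]\\
=[\bar F,\bar G]-[X_+,\bar G]+[Y_+,\bar F]+[X_+,Y_+].
\end{multline*}
We have $\delta_PY=[X_+,\bar G]+[X_-,G]$, a similar formula for $\delta_QX$, and $[\bar F,\bar G]-[F,G]=X_{[P,Q]}$. So the displayed identity is \eqref{key}, and the proof ends as for Theorem \ref{bracket}.
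\end{proof}

\begin{theorem}\label{all}
\begin{itemize}
\item[(a)] On the cut line, the Lie superalgebra of the operators
$$P=\pa_\lambda\circ f+\pa_\xi\circ g+h,\qquad f,g\in\C[\lambda,\xi],\quad h\in(1\otimes\fm_M)[\lambda^{\pm1},\xi],$$
acts faithfully by symmetries on all solutions. It contains the Block algebra \eqref{block}.
\item[(b)] On the line, put $E=\exp\bigl(2\pi i\ep^{-1}(x+\sum_jy_j\cL^j/j!)\bigr)$. For $m\in\Z$ and integers $l\ge0$, the series
$$X_{m,l}=E^m\cL^l\Bigl(m(\cM-\bM)\cL+\frac{l}{\pi i}\log\cL-\frac{N+M}{4\pi iNM}\Bigr)$$
generate linearly independent symmetries $\delta_{m,l}$ of all solutions, with the Block type relation
\begin{equation}\label{block2}
[\delta_{m,l},\delta_{n,k}]=(km-nl)\,\delta_{m+n,k+l}.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
(a) Put $\alpha(P)=-\Gamma f+\ep\pa\circ g$ with $\lambda$ replaced by $\La^{2N}$, and $\bar\alpha(P)=-\bar\Gamma f+\ep\pa\circ g+h$ with $\lambda$ replaced by $\La^{-2M}$. These are homomorphisms, because $-\Gamma,\ep\pa$ and $-\bar\Gamma,\ep\pa$ obey the relations of $\pa_\lambda,\pa_\xi$, and the terms $h$ form an ideal. By Proposition \ref{OSprop}(d), the two dressings of $f$ are the same finite operator $\hat f$, and similarly for $g$. Hence
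$$X_P=(\cM-\bM)\hat f+(\bar\ell-\ell)\hat g+h^{\bar\Psi}.$$
This is free of $\pa$ and commutes with $\cL$ by Proposition \ref{OSprop}, so Lemma \ref{linear} applies. On regular solutions these are the flows of Section 5, so the action is faithful. The operators \eqref{preq} attached to $\xi^m\lambda^l$ are of the stated form and satisfy \eqref{block}.

(b) Put $q=e^{2\pi ix/\ep}$, which commutes with $\La$, and $\vartheta=\ep\pa/2\pi i$. Consider the two triples
$$(z,\mu,c)=\Bigl(\La^{2N},-\nu,\frac1{4\pi iN}\Bigr)\qquad\text{and}\qquad\Bigl(\La^{-2M},\bar\nu,-\frac1{4\pi iM}\Bigr).$$
For each of them the only nonzero commutators among $q,\vartheta,z,\mu$ are $[\vartheta,q]=q$, $[\mu,z]=z$ and $[\mu,\vartheta]=c$. Put $J_{m,l}=m\mu-l\vartheta+c$. Then
$$[J_{m,l},q^nz^k]=(km-nl)q^nz^k,\qquad [J_{m,l},J_{n,k}]=-(km-nl)c .$$
Since $J_{m,l}+J_{n,k}-c=J_{m+n,k+l}$, the operators $q^mz^lJ_{m,l}$ satisfy the relation \eqref{block2}. Call them $a_{m,l}$ for the first triple and $\bar a_{m,l}$ for the second. We have $q^\Psi=q^{\bar\Psi}=E$, $\nu^\Psi=\cM\cL$ and $\bar\nu^{\bar\Psi}=-\bM\cL$. Therefore $\bar a_{m,l}^{\bar\Psi}-a_{m,l}^\Psi=X_{m,l}$, and Lemma \ref{linear} applies by Proposition \ref{OSprop}.

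Suppose that a finite sum $\sum r_{m,l}X_{m,l}$, $r_{m,l}\in\C$, vanishes on all solutions. The initial value $\bar W_0$ can be replaced by $\bar W_0q$ or $\bar W_0(1+\La^{2M})$ without changing $W_0$. So $\sum r_{m,l}\bar a_{m,l}$ commutes with $q$ and $\La^{2M}$, which gives $lr_{m,l}=mr_{m,l}=0$ for all $m,l$. As $X_{0,0}$ is a nonzero constant, $r_{0,0}=0$ too.
\end{proof}

\end{document}
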